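# Periodic groups saturated with groups of Lie type

Claude

*Autonomous unpublished manuscript*

## Introduction

A group $G$ is *saturated* with a class of groups if each finite subgroup of $G$ lies in a subgroup belonging to that class. Problem 14.101 of the Kourovka Notebook [KN], posed by A. K. Shlepkin in 1999, asks whether a periodic group saturated with finite simple groups of Lie type of bounded rank is itself a simple group of Lie type over a locally finite field. For locally finite groups the answer is affirmative, by the classification of simple periodic linear groups ([Be], [Bo], [HS], [Th]). The question is therefore one of Burnside type.

Affirmative answers are known for the groups $L_2(q)$ [RF], for groups of Lie rank one [Sh], for groups of 2-rank two [LSS], and for orthogonal groups of a fixed odd dimension in odd characteristic [LM2]. There are theorems of the same kind for several other families (see [LM1], [LM3]). As far as we know, each published result either fixes the Lie type or is confined to small rank. The following theorem allows any mixture of types and characteristics, and any bound on the rank.

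**Theorem A.** *Let $G$ be a periodic group saturated with finite simple groups of Lie type of bounded rank. Assume that the 2-elements of $G$ have unbounded orders. Then $G$ is a simple group of Lie type over a locally finite field of odd characteristic.*

Except in the smallest case, nothing need be assumed about finite subgroups whose 2-elements have small order.

**Theorem B.** *Let $G$ be a periodic group containing $\mathbb Z/2^j\times\mathbb Z/2^j$ for every $j$. Assume that there are integers $d$ and $n$ such that each finite subgroup having an element of order $2^d$ lies in a finite simple subgroup of Lie type of rank at most $n$. Then $G$ is a simple group of Lie type over a locally finite field of odd characteristic.*

For groups with an infinite 2-subgroup, the theorem of [LSS] then extends from 2-rank two to every finite 2-rank.

**Corollary C.** *Let $G$ be a periodic group of finite 2-rank, saturated with finite non-abelian simple groups. If $G$ has an infinite 2-subgroup then $G$ is a simple group of Lie type over a locally finite field.*

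This is not a complete solution of Shlepkin's problem: we do not treat groups whose 2-elements have bounded order. In odd characteristic, Corollary C leaves exactly the case where all 2-subgroups are finite. The earlier theorems include that case for their families, so ours do not subsume them.

Our main source of finite subgroups is the fact that two involutions in a periodic group generate a finite group. Thus:

**(0.1)** *In a periodic group, if $x$ and $y$ normalize a finite subgroup $X$, and $x^2,y^2\in X$, then $\langle X,x,y\rangle$ is finite.*

The plan of the proof comes from Chermak's work on discrete localities [Ch]. There, the subgroups of an infinite $p$-group are retracted onto a poset of finite length. A collection of well-understood subgroups is then enlarged one conjugacy class at a time, by studying the normalizer of a maximal subgroup outside the collection. We apply this method, though no theorem of [Ch], to the subgroups of 2-tori of $G$, retracted onto their layers of a fixed exponent.

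Sections 1 through 3 determine the centralizer of a maximal 2-torus $T$. Section 4 passes to subgroups of corank one, and attaches to $T$ a simple locally finite group $M(T)$. Section 5 continues down to the identity subgroup, and shows that $M(T)$ is independent of $T$. That last step makes no further appeal to the saturating groups, and this is what permits them to be mixed.

Some other debts should be recorded. Lemma 2.2 is Shunkov's familiar argument for the conjugacy of Sylow 2-subgroups. The treatment of elements of order 3 in section 3 goes back to [Ne]. The use of corank one centralizers resembles that in [BB]. Lemma 5.4 and the start of 5.5 follow the classical analysis of strongly embedded subgroups, as in [As].

Write $E(j,m)$ for $(\mathbb Z/2^j)^m$. For an abelian group $A$, write $A^k$ for the group of $k$th powers and $A[k]$ for the kernel of the $k$th power map. A *2-torus of rank $m$* is a group isomorphic to $(\mathbb Z/2^\infty)^m$. Bold letters denote algebraic groups. The rank of a group of Lie type is that of the underlying algebraic group. General references are [Bl], [MT] and [We].

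## Section 1: Large 2-elements in groups of Lie type

**(1.1) Notation.** Let $K$ be a finite simple group of Lie type in odd characteristic $p$, other than a Ree group. Write $K=O^{p'}(\mathbf G^F)$, where $\mathbf G$ is simple of adjoint type and $F$ is the Frobenius map of an $\mathbb F_q$-structure. Then $K$ is the image of $\widetilde{\mathbf G}^F$, where $\widetilde{\mathbf G}$ is the simply connected cover.

Let $\hat q=\pm q$ with $\hat q\equiv1\pmod 4$, and let $2^a$ be the 2-part of $\hat q-1$. There is an $F$-stable maximal torus $\mathbf T$ on whose cocharacter group $F$ acts as $\hat q\gamma$, where $\gamma$ is a symmetry of the Dynkin diagram. Let $\mathbf W$ be the Weyl group of $\mathbf G$, and set
$$\mathbf T_0=C_{\mathbf T}(\gamma),\qquad r(K)=\dim\mathbf T_0,\qquad T_K=\mathbf T\cap K,\qquad W_K=N_K(\mathbf T)/T_K .$$
Let $A_K$ be the Sylow 2-subgroup of $T_K$. The following facts are standard.

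(a) $\mathbf T_0$ is a torus, and $C_{\mathbf G}(\mathbf T_0)=\mathbf T$. The group $W_K=C_{\mathbf W}(\gamma)$ acts faithfully on $\mathbf T_0$ as an irreducible Weyl group.

(b) The preimage of $T_K$ in $\widetilde{\mathbf G}^F$ is a direct product of $r(K)$ cyclic groups, one of order $|\hat q^{\,i}-1|$ for each $\gamma$-orbit of length $i$ on the simple coroots. Their 2-parts have order $2^a$ or $2^{a+1}$. In particular $(A_K)^2\le\mathbf T_0$.

(c) By the order formula, $N_K(\mathbf T)$ contains a Sylow 2-subgroup of $K$.

Fix an integer $n$ for the remainder of this section.

**Lemma 1.2.** *There is an integer $c$, depending only on $n$, with the following property. Let $K$ be a finite simple group of Lie type of rank at most $n$, and let $P\cong E(j,m)$ be a subgroup of $K$ with $m\ge1$ and $j>c$. Then $K$ is as in 1.1, $a\ge j-c$, and the following hold.*

*(a) $A_K$ has rank $r(K)$, and contains a copy of $E(j-c,r(K))$.*

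*(b) After replacing $\mathbf T$ by a $K$-conjugate, there is a subtorus $\mathbf S$ of $\mathbf T_0$ such that $\dim\mathbf S\ge m$, $P^{2^c}\le\mathbf S$, and $C_{\mathbf G}(P)\le C_{\mathbf G}(\mathbf S)$.*

*Proof.* In characteristic 2, and in Ree groups, the orders of 2-elements are bounded in terms of $n$. So we may assume that $K$ is as in 1.1, and that $P\le N_K(\mathbf T)$. As $|\mathbf W|$ and $|Z(\widetilde{\mathbf G})|$ are bounded, 1.1(b) gives the bound on $a$, and gives (a). It also gives a bounded $b$ such that $P_1:=P^{2^b}\le\mathbf T_0$.

Set $W_1=C_{\mathbf W}(P_1)$ and $\mathbf S=C_{\mathbf T_0}(W_1)^\circ$. The index of $\mathbf S$ in $C_{\mathbf T_0}(W_1)$ is bounded in terms of $n$. Thus $P^{2^c}\le\mathbf S$ for suitable $c$, and then $\dim\mathbf S\ge m$.

By [SS, II.4.1], $C_{\mathbf G}(P_1)$ is generated by $\mathbf T$, by representatives of $W_1$, and by the root groups for the roots $\alpha$ that are trivial on $P_1$. For such a root the reflection $s_\alpha$ lies in $W_1$, so $\alpha$ is trivial on $\mathbf S$. Hence $C_{\mathbf G}(P_1)$ centralizes $\mathbf S$. ∎

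**(1.3) Subgroups of rank one.** Let $\mathbf S$ be a subtorus of codimension 1 in $\mathbf T_0$, and set $\mathbf L=C_{\mathbf G}(\mathbf S)$. Then $\mathbf L\ne\mathbf T$ if and only if $\mathbf S=C_{\mathbf T_0}(s)^\circ$ for a reflection $s\in W_K$. In that case $\mathbf L$ is $W_K$-conjugate to the Levi subgroup given by a single $\gamma$-orbit of simple roots, of length $i$, say. Assume that the orbit is not a pair of adjacent nodes, and set
$$L=L_s(K)=O^{p'}(\mathbf L^F),\qquad Y=L\cap T_K .$$
Then $L$ is isomorphic to $SL_2(q^i)$ or $L_2(q^i)$, and $\mathbf L\cap K=LT_K$. The group $Y$ is a cyclic maximal torus of $L$, of order $|\hat q^{\,i}-1|$ or half of that. The elements of $N_L(Y)-Y$ represent $s$, and they invert $Y$. Also $[T_K,s]\le Y$.

**Lemma 1.4.** *If $c$ is large enough in terms of $n$, and $a\ge c+2$, then the following hold in 1.3.*

*(a) Each 2-element of $\mathbf L\cap K$ of order at most $2^{a-c}$ is $L$-conjugate into $A_K$.*

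*(b) If $g,h\in L$ and $(T_K)^g\ne (T_K)^h$, then $(T_K)^g\cap (T_K)^h$ centralizes $L$.*

*(c) If $\sigma\in L$ and $Y^\sigma$ contains an element of $N_L(Y)-Y$, then $L=\langle Y^2,(Y^2)^\sigma\rangle$.*

*Proof.* The group $\mathbf L\cap K$ maps to $PGL_2(q^i)$ with kernel $C_{\mathbf L\cap K}(L)$, and $T_K$ is the preimage of a maximal torus. Distinct conjugates of that torus meet trivially, and this gives (b).

Let $y$ be as in (a). Lift $y$ to a 2-element of $\widetilde{\mathbf L}^F$, the preimage of $\mathbf L\cap K$ in $\widetilde{\mathbf G}^F$. The lift has order less than $2^a$. By 1.1(b), the quotient of $\widetilde{\mathbf L}^F$ by its normal subgroup $SL_2(q^i)$ is a product of cyclic groups of orders divisible by $2^a$. The lift is a square in this quotient, so $y$ maps into $L_2(q^i)$. Every 2-element of $L_2(q^i)$ is conjugate into the image of $Y$, and (a) follows.

In (c), the subgroup in question contains two large cyclic groups in distinct tori. It also contains an element inverting $Y$, since $Y[4]\le Y^2$. By Dickson's list of the subgroups of $L_2(q^i)$, it is all of $L$. ∎

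We fix $c$ as in 1.2 and 1.4. We also take $2^c$ to exceed the order of each finite subgroup of $GL_n(\mathbb Z_2)$, and the order of the center of each semisimple group of rank at most $3n$.

## Section 2: Maximal 2-tori

The following hypothesis will be in force through section 5.

**Hypothesis 2.1.** $G$ is a periodic group whose 2-elements have unbounded orders. There are integers $d$ and $n$ such that each finite subgroup having an element of order $2^d$ lies in a finite simple subgroup of Lie type of rank at most $n$.

Let $\mathcal K(X)$ be the set of such simple subgroups containing a given subset $X$. Let $r$ be the largest integer such that $G$ contains $E(j,r)$ for all $j$. Then $1\le r\le n$, by 1.2(b).

Choose $e\ge\max(d,2c+2)$ so that $G$ has no subgroup $E(e-c,r+1)$. One further lower bound on $e$, depending only on $n$, will be imposed in 2.4. By 1.2(a):

$(*)$ *If $K\in\mathcal K(1)$ has an element of order $2^e$, then $r(K)\le r$.*

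**Lemma 2.2.** *Let $\mathcal X$ be a non-empty set of finite 2-subgroups of $G$, closed under conjugation and under taking subgroups. Call $R\in\mathcal X$ exposed if $R$ lies in a finite 2-subgroup not in $\mathcal X$. Assume that the exposed subgroups have bounded order, and that each has index 2 in a member of $\mathcal X$. Then $\mathcal X$ contains every finite 2-subgroup of $G$.*

*Proof.* Otherwise there is an exposed subgroup $R$ of maximal order. Let $R\le Q$, where $Q$ is a finite 2-subgroup not in $\mathcal X$. Choose $R_1\in\mathcal X$ and $R_2\le Q$, each containing $R$ with index 2. Then $\langle R_1,R_2\rangle$ is finite by 0.1. As $R_1$ is not exposed, the Sylow 2-subgroups of $\langle R_1,R_2\rangle$ are in $\mathcal X$. Then $R_2\in\mathcal X$, and $R_2$ is exposed, contrary to the choice of $R$. ∎

In particular, $G$ has no maximal finite 2-subgroup. For if $R_0$ were one, then 2.2 would apply to the subgroups of conjugates of $R_0$, and would bound the orders of 2-elements.

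**Lemma 2.3.** *Let $\Theta\cong E(e,r)$ be a subgroup of $G$, and set $D=C_G(\Theta)$. Then every finite subgroup of $D$ is abelian, and the 2-elements of $D$ form a central 2-torus of rank $r$.*

*Proof.* Let $K\in\mathcal K(\Theta)$. By 1.2(b) and $(*)$ we have $r(K)=r$, and we may take $\mathbf T=C_{\mathbf G}(\Theta)$. Thus $K\cap D=T_K$. So each finite subgroup of $D$ is abelian, of 2-rank at most $r$.

Set $Z_0=1$, and let $Z_{i+1}/Z_i$ be generated by the involutions of $D/Z_i$. Suppose that $Z_i$ is finite and central in $D$. By 0.1, any two elements of $D$ with squares in $Z_i$ commute. Then $Z_{i+1}$ is abelian, of bounded exponent and rank, and so it is finite. For $y\in D$ the group $Z_{i+1}\langle y\rangle$ is finite, hence abelian, so $Z_{i+1}$ is central. The union $T$ of the groups $Z_i$ is therefore a central 2-subgroup of rank $r$, containing every 2-element of $D$.

Now $\Theta$ lies in arbitrarily large finite 2-subgroups, so $a$ is unbounded on $\mathcal K(\Theta)$. Then $T$ contains $E(j,r)$ for all $j$, and $T$ is a 2-torus. ∎

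A 2-torus of rank $r$ in $G$ will be called *maximal*. By 2.3, a maximal 2-torus $T$ is the set of 2-elements of $C_G(T[2^e])$. In particular, it is determined by $T[2^e]$.

**(2.4) Notation.** Fix a maximal 2-torus $T$, and set
$$D=C_G(T)=C_G(T[2^e]),\qquad N=N_G(T)=N_G(T[2^e]),\qquad W=N/D .$$
Then $W$ is a finite subgroup of $\operatorname{Aut}(T)=GL_r(\mathbb Z_2)$. Let $V=\mathbb Q_2^{\,r}$ be its natural module. For $j\ge e$ write $\mathcal K_j=\mathcal K(T[2^j])$. For $K\in\mathcal K_e$ we always take $\mathbf T=C_{\mathbf G}(T[2^e])$. The following hold.

(a) $K\cap D=T_K$, $A_K\le T$, and $K\cap N=N_K(\mathbf T)$. Thus $W_K\le W$.

(b) $V$ is isomorphic, as a $W_K$-module, to the reflection representation given by $\mathbf T_0$.

(c) Each finite subgroup of $N/T$ lies in the image of $K\cap N$ for some $K\in\mathcal K_e$.

For (b), note that $T[2^{e-1}]=\mathbf T_0[2^{e-1}]$ by 1.1(b), so the two characters agree modulo $2^{e-1}$. Their values lie in a finite set depending only on $n$, so they are equal once $e$ is large. Point (c) holds because a finite extension of $T$ is locally finite.

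**Lemma 2.5.** *Let $K\in\mathcal K_e$. Then $\gamma=1$, or $\gamma$ has order 3, or $\gamma$ has order 2 and $\mathbf G$ has type $D_{r+1}$ with $r\ge2$ (where $D_3=A_3$). In particular, the assumption made in 1.3 holds.*

*Proof.* Otherwise $\gamma$ has order 2, and $\mathbf G$ has type $E_6$ or $A_m$ with $m\ne3$. The longest element $-\gamma$ of $\mathbf W$ lies in $W_K$ and inverts $\mathbf T_0$. By 2.4(b) it inverts $T$, and hence $A_K$. Thus $\gamma$ centralizes $A_K$.

Let $\alpha,\beta$ be the two end nodes interchanged by $\gamma$, and let $t$ be a root of unity of order $2^{a+1}$. The element $y=\alpha^\vee(t)\beta^\vee(t^{\hat q})$ of $\widetilde{\mathbf G}^F$ maps into $A_K$, and
$$y^\gamma y^{-1}=\alpha^\vee(-1)\beta^\vee(-1).$$
This is not central, since some simple root pairs with $\alpha^\vee+\beta^\vee$ to give an odd integer. We have a contradiction. ∎

When $\gamma$ has order 2, $\mathbf T_0$ is a maximal torus of $SO_{2r+1}$, and $W_K$ is the group of signed permutations of $r$ coordinates. Its *short* reflections are the $r$ sign changes, and they are precisely the reflections in $W_K$ that centralize $T[2]$. The one-dimensional torus $[\mathbf T,\gamma]$ is inverted by the short reflections and centralized by the others.

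## Section 3: The centralizer of a maximal 2-torus

We keep the notation 2.4. The aim of this section is the following result.

**Proposition 3.1.** *$D$ is abelian, and so $N$ is locally finite.*

Set $\bar N=N/T$ and $\bar D=D/T$. Every element of $\bar D$ has odd order. Since the finite subgroups of $D$ are abelian, it suffices to show that $\bar D$ is locally finite.

For a reflection $s\in W$, let $X_s$ be the set of involutions of $\bar N$ that map to $s$. It is non-empty, by 2.4(c) and 1.3. Let $U_s$ be the subgroup generated by the products of two members of $X_s$. Then $U_s\trianglelefteq\bar D$, and $[\bar D,x]\le U_s$ for $x\in X_s$. It follows that
$$U_{s^t}\le U_sU_t\quad\text{for all reflections } s,t. \tag{3.2}$$

**Lemma 3.3.**

*(a) Let $K\in\mathcal K_e$, and let $y$ lie in the image of $K\cap N$ in $\bar N$. If the image $w$ of $y$ in $W_K$ fixes no non-zero cocharacter of $\mathbf T$, then $|y|=|w|$.*

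*(b) Let $s$ and $t$ be distinct commuting reflections in $W$. Assume that for each $K\in\mathcal K_e$, either $\gamma=1$, or $\gamma$ has order 2 and $s$ does not centralize $T[2]$. Then $[X_s,X_t]=1$.*

*Proof.* In (a), the norm map of $w$ on $\mathbf T$ is trivial. So all representatives of $w$ in $N_{\mathbf G}(\mathbf T)$ have the same $|w|$th power. For a representative in the Tits group this power lies in $\mathbf T[2]$, and (a) follows.

In (b), let $x\in X_s$ and $x'\in X_t$, and apply 2.4(c) to $\langle x,x'\rangle$. Then $(xx')^2$ is represented by an element of odd order in $T_K$ that is inverted by both $s$ and $t$. It lies in $[\mathbf T,s]$, and $t$ centralizes that torus. Hence $(xx')^2=1$. ∎

*Proof of 3.1.* By 2.5, the following three cases are exhaustive.

**Case 1: $-1\in W$, and $r$ is odd if some $K\in\mathcal K_e$ has $\gamma$ of order 2.**

Whenever $-1\in W_K$, it then inverts all of $\mathbf T$. By 2.4(c) and 3.3(a), every element of $\bar N$ that maps to $-1$ is an involution. Such an element inverts $\bar D$, so $\bar D$ is abelian.

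**Case 2: $-1\notin W$.**

Then $\gamma=1$ for all $K\in\mathcal K_e$. As $W$ is the union of the groups $W_K$, it is an irreducible reflection group over $\mathbb Q_2$. By [CE], such a group is a Weyl group or the Shephard–Todd group $G_{24}$, and the latter contains $-1$. So $W$ has type $A_r$ $(r\ge2)$, $D_r$ $(r\ge5)$, or $E_6$.

Suppose that $W$ has type $A_2$. By 3.3(a), each $g\in\bar N$ mapping to an element of order 3 has order 3. Then $y\,y^g\,y^{g^2}=1$ for all $y\in\bar D$ and all such $g$. Comparing this with the same identity for $y^{-1}$ gives $[y,y^g]=1$. For $u\in\bar D$ we have $y^u=(y^{ug}y^{ug^2})^{-1}$, so $y$ commutes with $y^u$. Thus $\bar D$ is generated by abelian normal subgroups. It is then locally nilpotent, hence locally finite.

Now let $r\ge3$. Each $T_K$ is generated by the groups $Y$ of 1.3, so $\bar D$ is the product of the groups $U_s$. Distinct commuting reflections give commuting subgroups, by 3.3(b). Each reflection $s$ has the form $t^{t'}$, where neither $t$ nor $t'$ commutes with $s$. By 3.2, it follows that $[\bar D,\bar D]$ lies in the product of the normal subgroups
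$$C=U_s\cap U_{s'}\qquad([s,s']\ne1).$$
It suffices to show that each such $C$ is abelian, for then $\bar D$ is soluble.

Let $\mathcal R$ be the set of reflections $t$ such that $X_t$ centralizes $C$. By 3.3(b), $\mathcal R$ contains each reflection whose root is orthogonal to the root of $s$ or of $s'$. Also, $\mathcal R$ is closed under conjugation by its own members.

In types $D_r$ and $E_6$ we may take the roots of $s$ and $s'$ to be $e_1-e_2$ and $e_2-e_3$ in a subsystem $D_4$. The reflections in $e_1+e_2$, $e_3\pm e_4$ and $e_1\pm e_4$ generate $W(D_4)$. Then $s\in\mathcal R$, and $C$ is abelian because $C\le U_s$.

In type $A_r$, take $s=(1\,2)$ and $s'=(1\,3)$. Then $\mathcal R$ contains every transposition fixing 1. Let $g\in\bar N$ map to an $(r+1)$-cycle. For $0<m\le r$, the group $C^{g^m}$ lies in $U_t$ for some transposition $t$ fixing 1, and so it centralizes $C$. For $y\in C$ we have $(yg)^{r+1}=g^{r+1}=1$, by 3.3(a). This expresses $y^{-1}$ as a product of elements of the groups $C^{g^m}$ with $0<m\le r$. Thus $y$ centralizes $C$.

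**Case 3: $r$ is even, and some $K\in\mathcal K_e$ has $\gamma$ of order 2.**

The elements of $W$ centralizing $T[2]$ form an elementary abelian group. So $W$ has at most $r$ reflections of this kind, and they are the short reflections of $W_K$. Then $W$ is monomial, and $W=W_K$ has type $B_r$. In particular, no member of $\mathcal K_e$ has $\gamma$ of order 3.

Let $t_1,\dots,t_r$ be the reflections in $e_1\pm e_2,\ e_3\pm e_4,\dots,\ e_{r-1}\pm e_r$. Let $s$ be the reflection in $e_1$. Choose $x\in X_s$ and $x_i\in X_{t_i}$ with $x_2=(x_1)^x$, and set
$$z=x_1\cdots x_r,\qquad C=C_{\bar D}(z),\qquad U_i=U_{t_i}.$$
By 3.3(b), $z$ is an involution commuting with $x$, and the groups $U_i$ commute with one another. The image of $z$ in $W$ is $-1$.

Let $y\in C$, and apply 2.4(c) to $\langle z,yx\rangle$. Then $(yx)^2$ is represented by an element of odd order in a group $T_K$, centralized by $-1$ and by $s$. This element is trivial if $\gamma=1$. Otherwise it lies in $[\mathbf T,\gamma]$, which $s$ inverts, and again it is trivial. Thus $x$ inverts $C$, and $C$ is abelian.

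Let $u\in\bar D$. As $zz^u$ has odd order, there is $v\in\langle zz^u\rangle$ with $z^v=z^u$. Then $u\in Cv$, where $v$ is inverted by $z$ and lies in $U_1\cdots U_r$. So $\bar D/U_1\cdots U_r$ is abelian.

Next, $C\cap U_1=(C\cap U_1)^x\le U_2$, so $C\cap U_1$ is central in $U_1$. The same factorization, for $u\in U_1$, shows that $z$ inverts $U_1/(C\cap U_1)$. Hence $U_1$ is nilpotent, and so are its conjugates $U_i$. Thus $\bar D$ is soluble, and the proof is complete. ∎

## Section 4: Subgroups of corank one

In this section and the next we assume that $r\ge2$. For a reflection $s\in W$, set $T_s=\{yy^s\mid y\in T\}$. This is a 2-torus of rank $r-1$.

**Lemma 4.1.**

*(a) If $w\in W$ centralizes $T_s[2^e]$, then $w\in\langle s\rangle$.*

*(b) If $K\in\mathcal K_j$ and $s\in W_K$, then $L_s(K)$ centralizes $T_s[2^{j-2}]$.*

*Proof.* Set $R=\langle w,s\rangle$. The image of the norm map of $R$ on $T$ is a 2-torus centralized by $R$. It contains $T_s[2^e]^{|R|}$, which has rank $r-1$ because $|R|<2^e$. So $R$ fixes a hyperplane of $V$ pointwise, and $|R|=2$. This proves (a).

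In (b) we have $T[2^{j-1}]\le\mathbf T_0$, by 1.1(b). Each element of $T_s[2^{j-2}]$ has the form $y^2=yy^s$ with $y\in T_s[2^{j-1}]$. It therefore lies in $C_{\mathbf T_0}(s)^\circ$, which centralizes $L_s(K)$. ∎

Let $f\ge e$. An *$f$-step* from a maximal 2-torus $T$ is a passage from $T$ to $T^g$, where $g\in L_s(K)$ for some $K\in\mathcal K(T[2^f])$ and some reflection $s\in W_K$. The step *centralizes* a subgroup $Z$ if $L_s(K)$ does.

**Lemma 4.2.** *For each $f\ge e$ there is an integer $j(f)\ge f$ with the following property. If $T$ and $T'$ are maximal 2-tori, and $T\cap T'$ contains a copy of $E(j(f),r-1)$, then $T$ is joined to $T'$ by a sequence of $f$-steps, each centralizing $(T\cap T')[2^e]$.*

*Proof.* Set $j_i=f+e+(i+2)c$ and $Z=(T\cap T')[2^e]$. We show, by induction on $i$, that the conclusion holds if $T\cap T'$ contains $P\cong E(j_i,r-1)$ and $|T[2^e]:Z|\le2^i$. As $T[2^e]/P[2^e]$ is cyclic of order $2^e$, we may then take $j(f)=j_e$.

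If $Z=T[2^e]$ then $T=T'$. So assume otherwise, and choose $t\in T[2^e]$ and $u\in T'[2^e]$, each of order 2 modulo $Z$. By 0.1 there is $K\in\mathcal K(\langle P,Z,t,u\rangle)$. Apply 1.2 to $P$, and set $P_1=P^{2^c}$ and $\mathbf L=C_{\mathbf G}(\mathbf S)$. Then $P_1$ is central in $\mathbf L$, and $\langle Z,t,u\rangle\le\mathbf L$.

The group $Z\langle t\rangle$ contains $T[2]$, so it has rank $r$. If $r(K)=r-1$ then $\mathbf L=\mathbf T$, and $Z\langle t\rangle$ lies in the group $A_K$ of rank $r-1$. So $r(K)=r$, by $(*)$. By 1.2(a) and 2.3, $A_K$ lies in a maximal 2-torus $T''$, and $T''[2^f]\le K$.

If $\mathbf L=\mathbf T$, set $g=h=1$. Otherwise $\mathbf L\cap K=LT_K$, as in 1.3. The groups $Z\langle t\rangle$ and $Z\langle u\rangle$ are cyclic modulo $P[2^e]\le P_1$, and have exponent at most $2^e\le2^{a-c}$. So 1.4(a) provides $g,h\in L$ such that
$$P_1Z\langle t\rangle\le (A_K)^g\quad\text{and}\quad P_1Z\langle u\rangle\le (A_K)^h .$$
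These inclusions hold also when $\mathbf L=\mathbf T$. By induction, $T$ is joined to $(T'')^g$, and $(T'')^h$ to $T'$, by $f$-steps centralizing $Z$. If $(T'')^g\ne(T'')^h$, then $L$ centralizes $Z$ by 1.4(b), and conjugation by $g^{-1}h$ is the remaining step. ∎

**Lemma 4.3.** *Let $K\in\mathcal K_e$, let $L=L_s(K)$, and let $Y=L\cap T_K$. Let $v\in Y$ have order 4 if $Z(L)\ne1$, and order 2 otherwise. Then $T$ is the only maximal 2-torus containing $T_s[2^{j(e)}]\langle v\rangle$.*

*Proof.* Otherwise 4.2 yields an $e$-step from $T$ that centralizes $T_s[2^e]\langle v\rangle$. Let $L^*=L_{s^*}(K^*)$ be the group defining it. Then $s^*=s$ by 4.1(a), and $s$ centralizes $v$. As $s$ inverts $Y$, it follows that $v$ is an involution and $Z(L)=1$.

The involutions of $Y$ and of $L^*\cap T_{K^*}$ are squares of elements of $T$ inverted by $s$. So both lie in the rank one 2-torus $[T,s]$, and they are equal. Thus $v\in Z(L^*)$, and $s$ is represented by an element $\nu^*\in L^*$ whose square is $v$.

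On the other hand, $s$ is represented by an involution $\nu\in L$. Write $\nu=\nu^*y$ with $y\in D$. Then $1=\nu^2=v\,y^sy$. Taking 2-parts in the abelian group $D$ gives $v\in T_s$. By 4.1(b), $v$ then centralizes $L$, contrary to $Z(L)=1$. ∎

From now on we fix $f=j(e)+2$.

**Lemma 4.4.** *Let $K\in\mathcal K_f$, let $K'\in\mathcal K(K\cap N)$, and let $s\in W_K$ be a reflection. Then $L_s(K)\le L_s(K')$.*

*Proof.* Set $L=L_s(K)$, $L'=L_s(K')$, and $P=T_s[2^{j(e)}]$. Then $P$ centralizes $L$ and $L'$, by 4.1(b). Let $Y$ and $v$ be as in 4.3, and let $\nu\in N_L(Y)-Y$. Then $\nu=v^\sigma$ for some $\sigma\in L$.

As $\nu\in K'\cap N$ represents $s$, it lies in $L'T_{K'}$. By 1.4(a) there is $g\in L'$ with $\nu\in T^g$. Both $T^g$ and $T^\sigma$ contain $P\langle\nu\rangle=(P\langle v\rangle)^\sigma$, so $T^g=T^\sigma$ by 4.3.

Thus $g\sigma^{-1}\in C_N(P)$, and 4.1(a) gives $g\sigma^{-1}\in D\langle\nu\rangle$. As $D$ is abelian, $g\sigma^{-1}$ normalizes $Y$, and so $Y^g=Y^\sigma$. Now $Y^2=[Y,s]\le L'$, and hence also $(Y^2)^\sigma=(Y^2)^g\le L'$. The lemma follows from 1.4(c). ∎

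Define $M(T)$ to be the subgroup of $G$ generated by $N_G(T)$ and by the groups $L_s(K)$ for $K\in\mathcal K(T[2^f])$. Then $M(T^g)=M(T)^g$ for all $g\in G$.

**Proposition 4.5.**

*(a) $M(T)$ is a simple group of Lie type over a locally finite field of odd characteristic.*

*(b) If $T\cap T'$ contains a copy of $E(j(f),r-1)$, then $M(T)=M(T')$.*

*Proof.* An $f$-step from $T$ is conjugation by an element of $M(T)$, so (b) follows from 4.2.

Fix a generating subgroup $L_1=L_{s_1}(K_1)$, and let $p$ be the characteristic of $K_1$. A finite subset $X$ of $M(T)$ lies in the group generated by a finite subset $X_0$ of $N$ and by finitely many groups $L_{s_i}(K_i)$, among which we include $L_1$. By 3.1, for any $j$ there is $K'\in\mathcal K_j$ containing $X_0$ and all of the groups $K_i\cap N$. Then $X\subseteq K'$, by 4.4.

Since $L_1\le L_{s_1}(K')$, Dickson's list shows that $K'$ has characteristic $p$. For $j$ large, the field size $q'$ of $K'$ is a square, because the 2-part of $p^{2m}-1$ is the same for all odd $m$. Then $\hat q'=q'$, and the torus $\mathbf T$ of $K'$ is maximally split. So $K'$ is generated by the groups $L_s(K')$, and $K'\le M(T)$.

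Thus $M(T)$ is an infinite directed union of finite simple groups of Lie type of bounded rank in characteristic $p$. It is simple and periodic, and it is linear by Mal'cev's local theorem. An infinite simple periodic linear group is a group of Lie type over a locally finite field ([Be], [Bo], [HS], [Th]), and this proves (a). ∎

## Section 5: The descent

Let $\mathcal M$ be the set of all the groups $M(T)$. This section is devoted to the proof of the following result.

**Theorem 5.1.** *Assume Hypothesis 2.1, with $r\ge2$. Then $\mathcal M=\{G\}$.*

Each $M\in\mathcal M$ has 2-elements of unbounded order, so it is not a Ree group. We may therefore write $M=O^{p'}(\mathbf G(k))$, where $k$ is a locally finite field of odd characteristic $p$, and $\mathbf G$ is now an absolutely simple adjoint $k$-group. We recall that every connected reductive $k$-group is quasi-split, by Lang's theorem.

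**Lemma 5.2.** *Let $M\in\mathcal M$.*

*(a) For each $k$-torus $\mathbf H\le\mathbf G$, the 2-elements of $\mathbf H(k)$ form a 2-torus in $M$, of rank equal to the $k$-rank of $\mathbf H$. In particular, $\mathbf G$ has rank at most $3r$.*

*(b) Each 2-torus in $M$ lies in a maximal 2-torus $T\le M$. All such $T$ are conjugate in $M$ and satisfy $M(T)=M$. Also $N_G(M)=M$.*

*(c) Let $P$ be a finite subgroup of a maximal 2-torus of $M$. Then each finite 2-subgroup of $C_M(P)$ normalizes a maximal 2-torus of $M$ containing $P$.*

*Proof.* As the 2-elements of $M$ have unbounded orders, the degrees of the finite subfields of $k$ have unbounded 2-parts. So $k$ contains the group $\mu$ of all 2-power roots of unity, and every finite extension of $k$ has odd degree. Thus $\mathbf H$ splits over an extension whose Galois group $\Gamma$ has odd order, and the 2-elements of $\mathbf H(k)$ form the group $X_*(\mathbf H)^\Gamma\otimes\mu$. This group is divisible and $\mathbf G(k)/M$ has finite exponent, so it lies in $M$. Hence the $k$-rank of $\mathbf G$ is at most $r$, and (a) follows.

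In a periodic linear group of odd characteristic, the maximal 2-subgroups are conjugate and are finite extensions of 2-tori [We, Chapters 2 and 9]. Apply this to $M$ and to $C_M(P)$. We obtain (c) and the assertions of (b) concerning tori. Finally, $N_G(M)=N_G(T)M=M$ by the Frattini argument. ∎

By 5.2(b), it suffices to show that $|\mathcal M|=1$. Assume otherwise, and set $J=j(f)+c+2$. Say that a subgroup is *toral in $M$* if it lies in a maximal 2-torus of $M$.

Among all subgroups of exponent dividing $2^J$ that are toral in two distinct members of $\mathcal M$, choose $P$ of maximal order. This is possible, since the identity subgroup qualifies and the orders are at most $2^{Jr}$. By 4.5(b):

(1) $P$ contains no copy of $E(j(f),r-1)$. In particular, $T[2^J]/P$ is non-cyclic for each maximal 2-torus $T$ containing $P$.

For the rest of this section we consider only those $M\in\mathcal M$ in which $P$ is toral. Set $H=C_G(P)/P$ and $H(M)=C_M(P)/P$. Let $I(M)$ be the set of involutions that lie in $T[2^J]/P$ for some maximal 2-torus $T$ with $P\le T\le M$.

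By the maximality of $P$, the sets $I(M)$ are pairwise disjoint. They are permuted by $H$, and $N_G(M)=M$. Hence:

(2) If $t\in I(M)$, then $C_H(t)\le H(M)$.

**Lemma 5.3.** *If $M\ne M'$, then $I(M')\cap H(M)=\emptyset$.*

*Proof.* Suppose that $u\in I(M')$ normalizes a maximal 2-torus $T$ with $P\le T\le M$. Let $T^+$ and $T^-$ be the largest 2-tori in $T$ that are centralized and inverted by $u$, respectively. We claim:

(3) $T^+[2^{J-c}]\le P$, and $T^-$ has rank at least 2.

Indeed, let $y\in T^+[2^J]$. Then $y\in C_{M'}(P)$, by (2). By 5.2(c), $y$ normalizes a maximal 2-torus $T'$ with $P\le T'\le M'$, and so $y^{2^c}\in T'$. Thus $P\langle y^{2^c}\rangle$ is toral in both $M$ and $M'$, and the maximality of $P$ gives $y^{2^c}\in P$. This proves the first assertion of (3). The second then follows from (1).

Now let $u\in I(M')\cap H(M)$. By 5.2(c) there is a torus $T$ as above. As $u$ centralizes $P$, we have $P\cap T^-\le T^-[2]$. So $T^-[4]P/P$ contains a four-group $B$. The involutions of $B$ lie in $I(M)$, and they commute with $u$. Then $B\le H(M')$ by (2), and $B$ normalizes a maximal 2-torus $T'$ with $P\le T'\le M'$.

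Apply (3), with $M$ and $M'$ interchanged, to each involution $b\in B$. Let $T'_b$ be the largest 2-torus in $T'$ centralized by $b$. Then $T'_b[4]\le P$, and $T'/T'_b$ has rank at least 2. The group $B$ normalizes $T'_b$ and centralizes $T'_b[4]$, so it centralizes $T'_b$. The three tori $T'_b$ are therefore equal. Each involution of $B$ then inverts the same non-trivial 2-torus $T'/T'_b$, and this is impossible. ∎

Given $M$, set $\mathbf C=C_{\mathbf G}(P)$ and $\mathbf C'=[\mathbf C^\circ,\mathbf C^\circ]$. Then $\mathbf C^\circ$ is a reductive $k$-group. It contains every 2-torus of $C_M(P)$, and so $P\le Z(\mathbf C^\circ)$. The group $\mathbf C/\mathbf C^\circ$ is a 2-group, by repeated application of [SS, II.4.6]. We shall need the following observation.

(4) If $y\in(\mathbf C^\circ\cap M)-P$, with $y^2\in P$ and $y^{2^J}=1$, then $yP\in I(M)$. The last condition holds automatically if $y\in\mathbf C'$.

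Indeed, $y$ lies in a maximal $k$-torus of $\mathbf C^\circ$. That torus contains $P$, so $P\langle y\rangle$ is toral in $M$ by 5.2(a) and (b). If $y\in\mathbf C'$ then $y^2\in Z(\mathbf C')$, and so $y^{2^{c+1}}=1$.

**Lemma 5.4.** *Let $t\in I(M)$ and $u\in I(M')$, where $M\ne M'$. Then $tu$ has odd order.*

*Proof.* Suppose not, and let $w$ be the involution in $\langle tu\rangle$. Then $t'=tw$ is conjugate to $t$ or to $u$, and it commutes with $t$. By (2) and 5.3 we have $t'\in I(M)$.

Let $y$ and $y'$ be representatives of $t$ and $t'$. They lie in $\mathbf C^\circ\cap M$ and have order dividing $2^J$. The elements $y^2$, $y'^2$ and $[y',y]$ lie in $P$, so they are central in $\mathbf C^\circ$, and $[y',y]^2=1$. Hence $(yy')^2=y^2y'^2[y',y]$ has order dividing $2^{J-1}$. Now (4) gives $w=tt'\in I(M)$. By symmetry $w\in I(M')$, a contradiction. ∎

**(5.5) Proof of Theorem 5.1.** Fix distinct $M$ and $M'$, fix $u\in I(M')$, and set $R=C_{M\cap M'}(P)$.

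For each $t\in I(M)$, Lemma 5.4 gives an involution $v_t\in\langle t,u\rangle$ that interchanges $t$ and $u$. It then interchanges $M$ and $M'$. For $t,t'\in I(M)$ the product $v_tv_{t'}$ normalizes both $M$ and $M'$, and conjugates $t$ to $t'$. Thus:

(5) $R$ is transitive on $I(M)$.

Let $\hat I$ be the set of representatives in $M$ of the members of $I(M)$. We next show:

(6) No element of $\hat I$ is central in $\mathbf C^\circ$.

Otherwise all of them are central, by (5). Fix a maximal 2-torus $T$ with $P\le T\le M$. Then $\hat I$ centralizes $T$, so $\hat I\subseteq T$ by 2.3. Thus $I(M)$ is the set of involutions of $T[2^J]/P$, and $|I(M)|$ is odd and greater than 1, by (1). But $R$ acts on $I(M)$ through the 2-group $\mathbf C/\mathbf C^\circ$. This contradicts (5), and proves (6). In particular $\mathbf C'\ne1$.

By (4) and 5.3, the group $(R\cap\mathbf C')/(P\cap\mathbf C')$ has no involutions. It is locally soluble, by the Odd Order Theorem. The quotient $R/(R\cap\mathbf C')$ is soluble, so $R$ is a locally soluble linear group, and hence soluble. Let $\mathbf R$ be the Zariski closure of $R$, and let $\mathbf U$ be the unipotent radical of $\mathbf R^\circ$.

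Let $\mathbf C_1$ be any $k$-simple normal subgroup of $\mathbf C'$. It contains a non-trivial $k$-split torus. By 5.2(a), any such torus contains an element $y\in M-P$ with $y^2\in P$. By (4), every $\mathbf C_1(k)$-conjugate of $y$ lies in $\hat I$. By (6), $y$ is not central in $\mathbf C_1$. As $k$ is infinite and perfect, $\mathbf C_1(k)$ is dense in $\mathbf C_1$. Thus:

(7) $\hat I$ contains a dense subset of a non-central semisimple class $y^{\mathbf C_1}$, where $y\in\mathbf C_1(k)$.

Suppose that $\mathbf U\ne1$. By the Borel–Tits theorem [BT], there is a proper parabolic $k$-subgroup $\mathbf Q$ of $\mathbf C^\circ$ that is invariant under every automorphism normalizing $\mathbf U$. In particular, $R$ normalizes $\mathbf Q$. Now $\mathbf Q$ contains $P$ and a maximal $k$-split torus of $\mathbf C^\circ$, so it contains an element of $\hat I$. By (5) it contains all of $\hat I$. By (7) it then contains each $\mathbf C_1$. So $\mathbf C'\le\mathbf Q$, which is impossible since $\mathbf Q$ is proper.

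Thus $\mathbf R^\circ$ is a torus. By (5), $\hat I$ is covered by finitely many $\mathbf R^\circ$-orbits. Those that meet $\mathbf C_1$ have dimension at most $\operatorname{rank}\mathbf C_1$. So $\dim y^{\mathbf C_1}\le\operatorname{rank}\mathbf C_1$, by (7).

However, the Galois group permutes the absolutely simple factors of $\mathbf C_1$ transitively, so $y$ acts non-trivially on each of them. In an irreducible root system, the roots that are non-trivial on a non-central element span the whole space. Hence $\dim y^{\mathbf C_1}\ge2\operatorname{rank}\mathbf C_1$. This contradiction shows that $|\mathcal M|=1$. The unique member of $\mathcal M$ is normal in $G$ and self-normalizing, so it is $G$. ∎

## Section 6: Theorems A and B

Theorem B is immediate from 5.1 and 4.5(a), since its hypothesis is 2.1 with $r\ge2$. It remains to deal with $r=1$.

**Lemma 6.1.** *Assume Hypothesis 2.1, with $r=1$. Then $G$ has 2-rank two.*

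*Proof.* For each maximal 2-torus $T$ we have $|W|\le2$. By 2.5, each member of $\mathcal K(T[2^e])$ is a group $L_2(q)$ with $q$ odd, and so has dihedral Sylow 2-subgroups.

Let $\mathcal X$ be the set of finite 2-subgroups that normalize some maximal 2-torus. Let $R\in\mathcal X$ normalize $T$. Then $R$ has index 2 in a subgroup of $RT$. If $|R|>2^e$ then $T[2^e]\le R$. In that case each finite 2-subgroup containing $R$ is cyclic or dihedral, so it normalizes $T[2^e]$, and hence $T$. By 2.2, every finite 2-subgroup of $G$ is in $\mathcal X$. It therefore lies in a member of $\mathcal K(T[2^e])$ for some $T$, and the lemma follows. ∎

*Proof of Theorem A and Corollary C.* Hypothesis 2.1 plainly holds under the assumptions of Theorem A.

In Corollary C, the infinite 2-subgroup contains an infinite abelian subgroup [Hd]. As the 2-rank is finite, the 2-elements have unbounded orders. By the classification of the finite simple groups, all but finitely many non-abelian finite simple groups of a given 2-rank are of Lie type and of bounded rank. So 2.1 holds here as well, for $d$ large.

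If $r\ge2$, apply Theorem B. If $r=1$, then $G$ has 2-rank two by 6.1. By [LSS], a periodic group of 2-rank two that is saturated with finite non-abelian simple groups is one of $A_7$, $M_{11}$, $U_3(4)$, $L_2(k)$, $L_3(k)$ or $U_3(k)$, where $k$ is a locally finite field of odd characteristic. As $G$ is infinite, the proof is complete. ∎
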